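\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{xspace}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\pizu}{$\Pi^0_1$\xspace}
\newcommand{\cantor}{\{0,1\}^\NN}
\newcommand{\til}[1]{\mathcal T(#1)}
\newcommand{\HH}{\mathcal H}
\newcommand{\RR}{\mathcal R}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}}


\begin{document}
\title{\pizu sets that are sets of tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jeandel and Vanier showed that for every \pizu set $S$, the product $S\times\ZZ^2$ is recursively homeomorphic to a set of Wang tilings from which an exceptional set has been removed. We give a criterion for a \pizu set $P$ to be recursively homeomorphic to the \emph{whole} set of tilings of a tileset. It suffices that $P$ carry a recursive graph in which separating $m$ points from $m$ others takes $\psi(m)\sqrt m$ edges, for some recursive nondecreasing unbounded $\psi$. The threshold is sharp: for sets without recursive points, the order $\sqrt m$ is necessary and is not sufficient. In particular, every \pizu set with a free recursive action of $\ZZ^3$ is recursively homeomorphic to a set of tilings of the plane.
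\end{abstract}

\maketitle

\section*{Introduction}

The tilings of the plane by a finite set of Wang tiles form an effectively closed set, or \pizu set. Berger \cite{Berger} proved that one cannot decide whether this set is empty, and Hanf and Myers \cite{Hanf,Myers} that it can be nonempty without having a recursive point. Simpson \cite{Simpson} then showed that sets of tilings have the same Medvedev degrees as arbitrary \pizu sets.

Jeandel and Vanier \cite{JV} obtained a much finer comparison. For each \pizu set $S$ they built a tileset whose tilings, apart from a computable exceptional set, are recursively homeomorphic to $S\times\ZZ^2$. They also proved \cite{JV2} that some \pizu sets do not have the same Turing degrees as any set of tilings, so the exceptional set cannot simply be dropped. Salo and T\"orm\"a \cite{ST} lowered the cost in Cantor--Bendixson rank. Zinoviadis \cite{Zin} and Durand and Romashchenko \cite{DR} realized the upward closure of the degrees of any \pizu set, and Callard, Guillon, Paviet Salomon and Vanier \cite{CGPV} recently recovered this from a general theorem on substitutions. Each of these constructions adds something to the given set: exceptional points, or the position of a hierarchy of grids.

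Here we add nothing, and ask: \emph{which \pizu sets are recursively homeomorphic to the set of all tilings of a tileset?} Such a set must have symmetries, since tilings can be translated. If it has no recursive point, the translations draw copies of the grid $\ZZ^2$ on it, and in the grid it takes about $\sqrt m$ edges to separate $m$ points from $m$ others. Our main result (Theorem~\ref{thm:main}) is that any recursive graph that beats $\sqrt m$ by a recursive unbounded factor is enough. The graph need not be planar or expansive, and there is no bound on its complexity. The unbounded factor cannot be removed (Theorem~\ref{thm:sharp}).

It follows that a free recursive action of a finitely generated group with decidable word problem suffices, unless the group is virtually $\ZZ^d$ with $d\le2$. For example, every effective $\ZZ^3$-subshift on which the shift acts freely is recursively homeomorphic to a set of tilings of the plane. A free action of $\ZZ$ does not suffice. We do not know whether a free action of $\ZZ^2$ does, so our criterion falls short of a characterization. Our tilesets are aperiodic, and the results of \cite{JV} on countable sets are not superseded.

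Section~\ref{S:defs} contains the definitions. In Section~\ref{S:subst} we turn certain substitution systems into tilesets without changing their recursive homeomorphism type. This combines the fixed-point method of Durand, Romashchenko and Shen \cite{DRS} with the dual-rail encoding of circuit design and Vaught's back-and-forth argument. In Section~\ref{S:hier} we arrange the points of the given set into nested squares. These are analogues of the Kakutani--Rokhlin towers of \cite{HPS}, and they force their border in the sense of Kellendonk \cite{Kel}. The main theorems are in Section~\ref{S:main}.

\section{Preliminaries}\label{S:defs}

\subsection{\pizu sets}
A \emph{\pizu set} is the complement of a recursively enumerable union of cylinders in $\cantor$, or in another recursive product of finite sets. By compactness, emptiness of a clopen subset of a \pizu set is semidecidable, and a recursive bijection between \pizu sets has a recursive inverse. We write $P\cong P'$ if there is such a bijection, and say that $P$ and $P'$ are \emph{recursively homeomorphic}. Corresponding points then have the same Turing degree, and even the same truth-table degree.

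\subsection{Tilings}
A \emph{tileset} $\tau$ is a finite set of unit squares with colored sides. A \emph{tiling} is a map $\ZZ^2\to\tau$ in which adjacent sides have the same color, and $\til\tau$ is the set of tilings. We call $\tau$ \emph{aperiodic} if $\ZZ^2$ acts freely on $\til\tau$. It is classical that a tileset which is not aperiodic has a doubly periodic, hence recursive, tiling.

\subsection{Recursive graphs}
A \emph{recursive graph} on a \pizu set $P$ is given by finitely many recursive homeomorphisms $g_i$ of $P$, and has edges $\{x,g_ix\}$. We require that, given a word $g$ in the $g_i^{\pm1}$ and an oracle $x\in P$, one can decide whether $gx=x$. A free recursive action of a finitely generated group with decidable word problem is an example.

A graph, possibly with multiple edges, \emph{has cuts at least $\kappa$} if its components are infinite and, whenever a component is split into two parts with at least $m$ vertices each, at least $\kappa(m)$ edges join the two parts. It is \emph{thick} if it has cuts at least $\psi(m)\sqrt m$ for some recursive nondecreasing unbounded $\psi:\NN\to\NN$. It is \emph{nonamenable} if, for some $c>0$, at least $c|U|$ edges leave every finite set $U$.

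A family of finite sets or tuples of points of $P$, possibly labelled, is \emph{local} if their diameters have a known bound, and membership and labels can be computed from one of the points and words leading to the others. Choices inside a finite set can be made locally, using the lexicographic order. The following is the usual marker argument.

\begin{lemma}\label{lem:marker}
From a local family of nonempty sets one can compute a local maximal subfamily of disjoint sets.
\end{lemma}
\begin{proof}
Let $r$ bound the diameters. The sets $\{x: gx\neq x\}$ are clopen, so we can find $j$ such that distinct points at distance at most $2r$ differ in their first $j$ bits. Name each set by the prefixes of length $j$ of its points. Distinct sets that meet have different names. Go through the finitely many names in order, keeping each set that is disjoint from those already kept.
\end{proof}

\section{Substitutions and tilings}\label{S:subst}

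A \emph{letter} is a symbol with a color on each of its four sides. Different letters may have the same colors. A \emph{substitution system} starting at level $k_1$ consists of finite sets of letters $V_k$, $k\ge k_1$, of a square array $\sigma(a)$ over $V_k$ for each $a\in V_{k+1}$, and of a set of \emph{forbidden} letters. The $V_k$ and $\sigma$ are recursive, and the forbidden letters are recursively enumerable. The side $N(a)$ of $\sigma(a)$ is the \emph{size} of $a$.

A \emph{hierarchy} is a sequence $(c_k,p_k)_{k\ge k_1}$ in which $c_k$ is a tiling by non-forbidden letters of $V_k$, all letters of $c_{k+1}$ have the same size $N$, $p_k\in[0,N)^2$, and
\[
c_k(Nz+p-p_k)=\sigma(c_{k+1}(z))(p)\qquad(z\in\ZZ^2,\ p\in[0,N)^2).
\]
The hierarchies form a \pizu set $\HH$. The group $\ZZ^2$ acts on it by translating $c_{k_1}$ together with its nested grids.

A \emph{break} of $a$ is an integer $u$ such that $\sigma(a)$ has different columns, or different rows, at positions $u$ and $u+6$. The system is \emph{tame} if it is generated by a program of length at most $k_1$, if $|V_k|\le k^{20}$, and if each $a\in V_{k+1}$ has at most $k$ breaks and satisfies $2^k/3\le N(a)\le3\cdot2^k$. The running time of the program is arbitrary.

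Fix a tame system with $k_1\geq k_0$, where $k_0$ is a large absolute constant. We build a tileset $\tau$ and a surjection $\pi:\til\tau\to\HH$. This map need not be injective, since an infinite wire can carry a bit that the hierarchy does not determine. We arrange that such bits have no effect on the number of occurrences of any pattern.

\step{Tables.}
Let $w$ be an absolute constant, defined below. Let $u_k$ be the least integer $u\ge2^k/24$ such that no letter of $V_k$ has a break in $[u-10,u+w+10]$. There are at most $k^{21}$ breaks, so $u_k\le 2^k/12$. For $a\in V_{k+1}$, the array $\sigma(a)$ is described by its breaks and at most $(k+6)^2$ entries, and any entry is recovered in time polynomial in $k$. So there are words $\theta_k$ of length $k^{30}$, each a prefix of the next, which list the program and then the letters, colors, images and numbers $u_j$ of all levels $j\le k+1$.

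A \emph{datum} of level $k$ is a triple $d=(t,a,p)$. Here $t$ is a word in the format of $\theta_k$ obeying the above numerical bounds, $a$ is a letter of level $k+1$ of $t$, and $p\in[0,N(a))^2$. We require that $k$ steps of computation from the program listed in $t$ neither contradict the tables of $t$ nor forbid a letter occurring in an iterated image of $a$. This is checked in polynomial time. The \emph{letter of $d$} is $\sigma(a)(p)$.

For each of the four sides $s$, let $\chi_s(d)$ be a word of length $k^{31}$ listing $t$, the color on side $s$ of the letter of $d$, the size $N(a)$, and the midpoint of side $s$ of the cell $p$ modulo $N(a)$. It also lists $a$, unless that side is on the boundary of the square. The four words determine $d$.

We shall give each datum a nonempty \emph{role} $\RR(d)\subseteq\{0,1\}^4$. A \emph{tile of level $k$} is a pair $(d,b)$ with $b\in\RR(d)$, and its side $s$ has color $(\chi_s(d),b_s)$. In a tiling by such tiles $t$ is constant, and the plane splits into aligned square \emph{blocks} of equal size, on each of which $a$ is constant. Let $\tau$ consist of the tiles of level $k_1$ with $t=\theta_{k_1}$.

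\step{Roles.}
For fixed $(t,a)$, the roles draw a Boolean circuit in the block. Each cell is blank, or is a piece of wire, a crossing, a gate, a constant or a test, and unused sides carry $0$. Let $u$ be the value of $u_{k+1}$ given by $t$. The circuit has two parts.

The \emph{main circuit} lies in $[0,u/2)^2$. It receives four words through straight wires, which meet the four sides of the block at fixed positions. It tests that these are the words $\chi_s(d')$ of a datum $d'=(t',a',p')$ of level $k+1$ whose letter is $a$ and such that $t'$ extends $t$. It outputs the sixteen bits describing $\RR'=\RR(d')$.

The \emph{checker} reads one further bit $b'_s$ from each side and tests that $b'\in\RR'$. It uses \emph{rails}. A rail for $s$ is a pair of straight wires, one being the translate of the other by $6$ cells in the perpendicular direction, which are meant to carry $b'_s$ and $1-b'_s$. A rail meets another rail or a single wire only by crossing it completely at a right angle. The cells of the crossing transmit both bits. If the crossing is meant as a connection, their roles also demand that the two bits be equal, or be different, as the intended values dictate. Ends of rails inside the block accept both values.

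From each side a rail runs straight to the square $[u,u+w)^2$, opposite rails being aligned. Inside this square they are connected, through further rails, to a horizontal bus made of four rails and of the sixteen wires carrying $\RR'$. The bus then runs through sixteen rectangles indexed by $e\in\{0,1\}^4$, which are horizontal translates of each other by multiples of $6$. In rectangle $e$, twenty vertical wires cross the bus, pick up $\RR'$ and $b'+e\bmod 2$, and feed a fixed circuit that decides whether $b'+e\in\RR'$. The answer goes to an output cell, which demands $1$ if $e=0$ and accepts both values otherwise. The rectangles differ only in their connections and output cells. This is a fixed finite picture, and it defines $w$.

The main circuit has to compute $\RR$, which is defined by means of the main circuit. This is resolved as in \cite{DRS}. The main circuit is the space-time diagram of $2^{k/2}$ steps of a Turing machine, that is, a periodic array of a fixed circuit, with $t$ and $a$ supplied as constants. So $\RR(d)$ is computed from $d$ and the table of the machine in time polynomial in $k$. By the recursion theorem the machine may use its own table. It runs in polynomial time, so for $k\ge k_0$ it halts in time and the circuit fits in its corner.

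For fixed $(t,a)$ the construction has the following properties.
\begin{itemize}
\item[(F1)] The ways to fill the block with bits correspond bijectively to the tiles $(d',b')$ of level $k+1$ with letter $a$ and with $t'$ extending $t$. The bits along each side encode the color of that side.
\item[(F2)] Each boundary cell of the block is blank or is a straight wire perpendicular to the boundary. The corners are blank.
\item[(F3)] Each single bit is a function of $d'$, or of $(\RR',b')$. The four bits of a cell are together a function of $(\RR',b')$, or of $(d',b'_s)$ for one side $s$.
\end{itemize}

By (F1), a tiling $x\in\til\tau$ yields a tiling at every level. The words $t$ extend each other and contain the true program. A wrong table or a forbidden letter would be detected at a high enough level. So these words are the $\theta_k$, and the letters and grids form a hierarchy $\pi(x)$. The map $\pi$ is recursive and commutes with translations. As the meshes of the grids tend to infinity, $\tau$ is aperiodic.

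The map $\pi$ is onto. A hierarchy prescribes all data. Choose any allowed bits for the tile of level $k+1$ at the origin, fill its block, and use (F2) to extend the bits to the cells around the block. This gives a valid $3\times3$ patch of level $k$ centered at the origin. Expand it down to level $k_1$, let $k$ grow, and use compactness.

The \emph{context} $\gamma$ of a tile in a tiling is the $3\times3$ array of letters centered on it. The context of a tile of level $k+1$ determines the context $\gamma_p$, datum $d_p$ and role $\RR_p$ of every cell $p$ of its block. Let $b_p$ be the bits of that cell.

\begin{lemma}\label{lem:balance}
For a tile $(d',b')$ in a given context, the multiset of the triples $(\gamma_p,\RR_p,b_p)$ does not depend on $b'\in\RR(d')$.
\end{lemma}
\begin{proof}
Compare $b'$ with $b'+f$. Exchange the two wires of each rail for $s$ whenever $f_s=1$; a cell lying on two such rails moves in both directions. Then exchange the rectangles $e$ and $e+f$ for all $e$. Apart from the output cells, this permutation preserves roles and carries the first filling to the second. It moves cells by multiples of $6$, horizontally only within the columns $[u,u+w)$ and vertically only within the rows $[u,u+w)$. By the choice of $u$ it preserves contexts. The output cells all have the same context. In both fillings, the one with $e=0$ receives $1$, and so do exactly $|\RR'|-1$ of the others.
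\end{proof}

For $x$ in $\til\tau$ or in $\HH$, let $D_k(x)\subseteq\ZZ^2$ be the square covered by the letter of level $k$ at the origin. For a clopen set $A$, let $\#_kA(x)$ be the number of $v\in D_k(x)$ such that $x$, with its origin moved to $v$, belongs to $A$.

\begin{lemma}\label{lem:count}
If $A\subseteq\til\tau$ is clopen and $k$ is large, then $\#_kA(x)$ is a continuous function of $\pi(x)$.
\end{lemma}
\begin{proof}
At each level, write $(d,b)$ for the tile at the origin, $\gamma$ for its context and $\RR$ for its role. By (F2), $(\gamma,d,b)$ determines the block of the tile and the cells around it. So $\#_kA=F(\gamma,d,b)$ for some function $F$ when $k$ is large. Sum over a block. The second part of (F3) gives
\[
\#_{k+1}A=F_0(\gamma,\RR,b)+\sum_sF_s(\gamma,d,b_s).
\]
Sum over a block again. By Lemma~\ref{lem:balance}, the terms $F_0$ add up to a function of $(\gamma,d)$. Each other term involves a single bit, so the first part of (F3) gives
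\[
\#_{k+2}A=G(\gamma,d)+G_0(\gamma,\RR,b).
\]
A third summation and Lemma~\ref{lem:balance} show that $\#_{k+3}A$ is a function of $(\gamma,d)$, which is read from $\pi(x)$.
\end{proof}

\begin{theorem}\label{thm:subst}
For every tame system with $k_1\ge k_0$ there is an aperiodic tileset $\tau$ with $\til\tau\cong\HH$.
\end{theorem}
\begin{proof}
For clopen $A\subseteq\til\tau$ and $A'\subseteq\HH$, write $A\sim A'$ if $\#_kA=\#_kA'\circ\pi$ for some $k$, and hence for all larger $k$. This relation is recursively enumerable, and $\til\tau\sim\HH$. Since $\pi$ is onto, related sets are both empty or both nonempty.

Let $A\sim A'$ and let $A_1\subseteq A$ be clopen. Take $k$ large, so that $\#_kA_1=\varphi\circ\pi$ with $\varphi$ continuous. Let $A_1'$ be the set of $y\in A'$ such that the origin is, in lexicographic order, among the first $\varphi(y)$ positions counted by $\#_kA'(y)$. Then $A_1\sim A_1'$ and $A\setminus A_1\sim A'\setminus A_1'$. A clopen subset of $A'$ is matched with a subset of $A$ in the same way.

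We can therefore refine a pair of matched clopen partitions by cylinders, on the two sides alternately, finding each matching by a search. This defines a recursive homeomorphism.
\end{proof}

\section{The hierarchy}\label{S:hier}

Fix a nonempty \pizu set $P$ with a thick recursive graph. We group its points into larger and larger squares, most of which are filled with identical smaller squares. Every point has to be used. A small amount of leftover material is wrapped in frames and placed inside material that is plentiful nearby. Wrapping an area $m$ takes about $\sqrt m$ pieces of frame, and thickness supplies them.

\subsection{Stages}
Some colors will be called \emph{phases}. A \emph{bulk letter} has the same phase on its four sides. A \emph{link} from phase $i$ to phase $j$ consists of four corner letters and four side letters with the following property. For all $x,y\ge0$, the corners, $x$ copies of each horizontal side and $y$ copies of each vertical side form a correctly matched \emph{frame} around an $x\times y$ rectangle, colored $i$ inside and $j$ outside. Links come in opposite pairs. The frames with $(x,y)=(0,0),(1,0),(0,1)$ enclose nothing, and we call them \emph{small}, \emph{wide} and \emph{tall rings}. For $x,y\geq1$, we can take apart $x$ wide and $y$ tall rings to get $x+y-1$ small rings and a frame around an $x\times y$ rectangle, whose corners come from a wide ring.

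A \emph{brick} of level $n$ is a square array of distinct points of $P$, of side at most $2^{n^2}$, that carries one of at most $n^3$ letters. An \emph{item of phase $j$} is a bulk brick of phase $j$, or a ring of bricks with outer color $j$. The \emph{kind} of a brick is its letter together with the first $n$ bits of the point in each position. The kind of a ring, or of a list of eight rings, is the array of the kinds of its bricks. Fix a recursive bound $Q=Q(n)\ge n$ on the number of all these kinds. Put $B=1000$.

A \emph{stage of level $n$} consists of an alphabet $V_n$, a local partition of $P$ into bricks, a local grouping of the bricks into items and of the items into \emph{bags}, and a local multigraph $G$ on the bags, with these properties.
\begin{itemize}
\item[(S1)] We have $|V_n|\le n^3$. Each letter is a bulk letter or belongs to one link. Some bulk letters are called \emph{common}. There are at most $q$ phases, $q$ links and $q$ common letters, where $(100q)^q\le n$.
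\item[(S2)] All items of a bag have the same phase. A bag has at least $B$ and fewer than $2B$ bulk bricks.
\item[(S3)] An edge between different phases $i,j$ is called a \emph{gate}, and is labelled with a pair of opposite links between them. Its end of phase $j$ contains two wide and two tall rings of the link from $i$ to $j$, and symmetrically for the other end. Each bag is on at most one gate, and there are no other rings.
\item[(S4)] $G$ has cuts at least $\kappa(m)=\psi(m)\sqrt m$. Here $\psi^2$ is recursive and rational valued, $\psi$ is nondecreasing and unbounded, $\kappa(m)/m$ is nonincreasing, and $\psi(1)\ge(40q)^6$.
\item[(S5)] For a given $H$ with $\psi(H)\ge(10Q)^6$, every bag containing an uncommon bulk brick has at least $H$ distinct neighbors of its own phase.
\end{itemize}
The four rings at an end of a gate form a \emph{first} and a \emph{second} pair, each with one wide and one tall ring. The kind of a directed gate is the kind of its eight rings. Note that $\kappa$ is subadditive.

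There is a stage at any level $n_0\ge100$. Take single points as bricks and a single common letter, so that $q=1$. Choose a maximal disjoint family of connected sets of $B$ points by Lemma~\ref{lem:marker}, attach every other point to a nearest one, and split the resulting sets into bags. Let $G$ have enough parallel copies of each edge between different bags that its cuts are at least $\psi(m)\sqrt m$ with $\psi(1)\ge40^6$. Finally replace $\psi(m)$ by $\min_{1\le j\le m}\psi(j)\sqrt{m/j}$, which gives (S4).

\subsection{From one stage to the next}\label{S:next}
Given a stage of level $n$, we compute a stage of level $n'>n$. Distances between old bricks, items and gates are measured in $G$, between their bags. The symbols $K,K_1,K_2,K_3$ denote numbers computed from the old stage alone, and $K$ may change between occurrences. Further parameters are chosen in the order
\[
h,\quad n',\quad Y,\quad \Theta,\quad R,\quad \mu,
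\]
each large enough in terms of the old stage and the preceding ones. All maximal families come from Lemma~\ref{lem:marker}.

\step{The new letters.}
Let $N=N_2=2^{n+(n+1)+\dots+(n'-1)}$, and let $N_3<3N$ be the least power of $3$ above $N$. A new brick is a correctly matched $M\times M$ array of old bricks, with $M\in\{N_2,N_3\}$. Its letter is the array of their kinds, and its four colors are the first and last rows and columns of that array. For each kind $a$ of bulk brick, the word $a^M$ is a new phase. There are three sorts of new letters.

A \emph{pure} letter is filled with one kind $a$ of bulk brick.

A \emph{bubble} is a $2^s\times2^s$ array of items carrying the same letters, with $2^s\le N/8$, surrounded by fewer than $q$ nested frames. A \emph{bubble letter} has $M=N$. It contains a bubble whose array has its lower left corner at $(N/2,N/2)$, on a background of one kind $a$ of bulk brick. We allow two cases. Either $4^s\le3BH$, or the items have one kind and each frame comes from the second pairs of gates of one kind. A bubble letter is \emph{full} if $2^s=N/8$, the items have one kind, and there is no frame. The pure and full letters are the common ones.

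A \emph{route} is a tuple $(a;e_1,\dots,e_r;b)$, where $a\ne b$ are kinds of bulk bricks and $e_1,\dots,e_r$ are kinds of directed gates leading from the phase of $a$ to that of $b$ without repeating a phase. Thus $0\le r<q$. For $M=N_j$, take a $3M\times3M$ square. Fill with $a$ the $2M\times2M$ square with corner $(M/j,M/j)$, surround it with $r$ frames made from the first pairs of gates of kinds $e_1,\dots,e_r$, and fill the rest with $b$. Cut the picture into nine squares. The eight outer ones, tagged with the route, form a link from $a^M$ to $b^M$. The reversed route gives the opposite link. From now on we identify a route with its reverse, and let $J\ge1$ bound the number of routes.

The numbers of new phases, links and common letters are bounded by some $q'$ that depends only on the old stage. There are at most $K\log_2N\le Kn'^2$ new letters. So (S1) holds when $n'$ is large.

\step{Step 1: cells.}
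Choose a maximal disjoint family of \emph{cores}: sets of $\Theta$ bags of one phase, of diameter at most $q\Theta$. By maximality, each component $\Gamma$ of the remaining bags has fewer than $q\Theta$ bags. Let $v_i(\Gamma)$ be the number of its bags of phase $i$. Call the phases of the core bags adjacent to $\Gamma$ its \emph{roots}.

Let $S$ be the set of phases of $\Gamma$ that are not roots, and $U$ the set of bags of $\Gamma$ with phase in $S$. Every edge leaving $U$ is a gate to a phase outside $S$. If $S\neq\emptyset$, at least $\kappa(|U|)/q$ of them carry the same link, from some $i\in S$ to some $j\notin S$. \emph{Select} these gates, make $j$ the parent of $i$, remove $i$ from $S$, and repeat. We get a forest in which each link on the path from $i$ to its root has at least $\kappa(v_i(\Gamma))/q$ selected gates. For each root choose a core of that phase adjacent to $\Gamma$. Assign to it the bags of $\Gamma$ whose phases are in the tree of this root, and the selected gates of that tree.

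A \emph{cell} is a core with everything assigned to it, and its \emph{head} is the phase of the core. Its diameter is at most $\rho_0=3q\Theta$. Let $v_i$ be the number of its bags of phase $i$. If a set $S$ of phases contains $i$ but not the head, then at least $\kappa(v_i)/q$ selected gates of the cell lead out of $S$, by subadditivity. Running the same procedure again, we get a tree on the phases of the cell, rooted at the head, such that
\begin{equation}\label{eq:supply}
\text{each link on the path from $i$ to the head has at least $\kappa(v_i)/q^2$ selected gates.}
\end{equation}
A gate is selected for at most one cell. Its end on the side of the parent lies in that cell, unless the parent is the head, in which case it may lie in another core.

\step{Step 2: the new gates.}
If a cell has $c$ bulk bricks of some kind, declare $\lceil c/10\rceil$ of them \emph{spare}. Give each of the $c$ bricks one of these as its \emph{representative}, so that a spare brick represents itself and at most nine others.

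Choose a maximal disjoint family of \emph{herds}: sets of $20B(J+1)hN^2$ spare bricks of one kind, of diameter at most $\rho$, where
\[
W=200QB(J+1)hN^2,\qquad\lambda=W+QN,\qquad\rho=3\rho_0+\lambda .
\]
A bulk brick is \emph{good} if its representative is in a herd. By maximality, a cell, or a path of $\lambda$ bags, has fewer than $W$ bulk bricks that are not good.

Split each herd into $(J+1)h$ \emph{parcels} of $20BN^2$ bricks, and reserve $h$ parcels for each route. From each of $h$ other parcels make two new bags of $B$ pure bricks, one for each $M$. For each route, give each good brick a \emph{proxy}: a parcel reserved for the route in the herd of its representative. Do this evenly, so that a parcel is the proxy of at most $KN^2$ bricks.

The radius $R$ is provided by the next lemma.

\begin{lemma}\label{lem:paths}
Let $X_1,\dots,X_s,X'_1,\dots,X'_s$ be disjoint sets of $N$ bulk bricks in one component of $G$. There are at least $\min(s/2,\kappa(sN)/4B)$ edge-disjoint simple paths, possibly of length $0$, each joining a bag that meets some $X_i$ to a bag that meets some $X'_j$, with no set used twice. One can compute $R\ge10\rho$ such that, if $s=hN$ and the sets lie within distance $10\rho$ of a bag, the paths can be taken within distance $R$ of it.
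\end{lemma}
\begin{proof}
Give the edges of $G$ capacity $1$. Join a source to a node for each $X_i$ with capacity $1$, and this node to the bags meeting $X_i$ with infinite capacity. Attach a sink to the $X'_j$ in the same way. A cut of capacity less than $s/2$ has at least $sN/4B$ bags on each side, so its capacity is at least $\kappa(sN)/4B$ by (S4). The max-flow min-cut theorem gives the paths.

Around a given bag there are finitely many choices of sets, so some $R$ works for it. Whether $R$ works depends only on the ball of radius $R$, so it is a decidable clopen condition on $P$. By compactness one $R$ works everywhere, and a search finds it.
\end{proof}

Choose a maximal disjoint family of \emph{lots}: sets of $J$ gates of one kind (up to direction), of diameter at most $20R$. Reserve one gate of each lot for each route. For that route, it is the \emph{proxy} of all gates of the lot.

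For each route $(a;e_1,\dots,e_r;b)$ choose a maximal disjoint family of \emph{bundles}. A bundle consists of a parcel of kind $a$, a parcel of kind $b$, and $100N$ gates of each kind $e_i$, all reserved for this route, and has diameter at most $100R$. From each bundle, and for each $M$, make a new gate between $a^M$ and $b^M$: two bags of $B$ pure bricks, and the eight new rings required by (S3). A new ring uses at most $3M$ old gates of each kind and $6M^2$ old bricks, so there is enough material. Only first pairs are used.

Whatever is not used stays in its old bag. A cell with $v$ bags of some phase still has at least $900v-Q$ bulk bricks and at most $4v$ rings of that phase.

\step{Step 3: the remaining items.}
Treat the phases of each cell from the leaves of its tree towards the root. Treat the heads only after all other phases of all cells. Let $i$ be the current phase of a cell, and $v=v_i$. If $i$ is the head, first set aside $Y$ good bricks of one kind $a^*$. For large $\Theta$ this is possible, and $Y\le\Theta\le v$.

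Go through the kinds $a$ of phase $i$ of which the cell has at least $BN^2$ unused good bricks. As long as $N^2$ of them remain, use them as the background of a new brick with $M=N$. Make it full if $N^2/64$ rings of phase $i$ and of one kind remain in the cell, and pure otherwise. This gives at least $B$ new bricks for each such $a$. The number $\ell$ of items left over satisfies
\begin{equation}\label{eq:left}
\ell\le\min(3Bv,\ KhN^2).
\end{equation}
Indeed, at most $W+QBN^2$ bulk bricks are left. If more than $QN^2$ rings are left, then all the new bricks were full, and they used at most $256v$ of the at least $899v-Q$ available bulk bricks. Hence $v\le KhN^2$, and there are at most $4v$ rings.

Sort the leftover items into at most $C$ classes. If $v\ge H$ or $i$ is the head, sort them by kind and put $C=Q$. Otherwise sort them by their letters and put $C=4q$. To justify this bound, note that $i$ is not a root of any $\Gamma$ that gave bags of phase $i$ to the cell. So the neighbors of phase $i$ of such a bag are in the cell, and by (S5) all its bulk bricks are common.

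Cut each class greedily into arrays of $2^s\times2^s$ items with $2^s\le N/8$. For a class of $c$ items, the numbers $2^s$ add up to at most $8c/N+6\sqrt c$. If $i$ is not the head, surround each array with one frame for each link on the path from $i$ to the head, using second pairs of selected gates. A frame takes at most $5q2^s$ gates. So the number of gates that phase $i$ needs on each link is at most
\begin{equation}\label{eq:demand}
5q\bigl(8\ell/N+6\sqrt{C\ell}\bigr)\le\frac{\kappa(v)}{q^3C}.
\end{equation}
To check this inequality we use \eqref{eq:left}. If $v\le N^2$, the left side is at most $2\cdot10^5qC\sqrt v$, while $\psi(v)\ge(10C)^6$ and $C\geq q$. If $v>N^2$, it is at most $Kh\sqrt v$, while $\psi(v)\ge\psi(N^2)$, and $n'$ is chosen after $h$.

If a link has $g$ selected gates, keep $\lfloor g/Q\rfloor$ gates of one kind for the phases sorted by kind, and the rest for the other phases. By \eqref{eq:supply} and \eqref{eq:demand}, each of the at most $q$ phases needs at most $g/(qC)$ gates, so all demands are met. The order of treatment ensures that the second pairs are still intact when they are needed.

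After the head has been treated, the cell is left with at most $KhN^2$ allowed bubbles, whose outer color is the head, and with the $Y$ bricks set aside. Put each bubble in a new brick with background $a^*$. Since $N_2$ and $N_3$ are coprime, for large $Y$ the remaining bricks number $xN_2^2+yN_3^2$ with $x,y\ge2B(H'+1)$, where $H'$ is specified below. Turn them into pure bricks. Finally, group the new bricks made in the cell into bags according to their phase. Every old brick has now been used exactly once.

\step{Step 4: the new graph.}
Locate each new bag at the old bag that supplied the corner of its first bulk brick. The graph $G'$ consists of the new gates, and of $\mu$ parallel edges between any two new bags of the same phase at distance at most $2000R$. Then (S2) and (S3) hold. A bag with an uncommon brick has phase $(a^*)^N$, so it has at least $H'$ neighbors of that phase. In Lemma~\ref{lem:cuts} the function $\psi'$ depends only on the old stage. We may thus choose $H'$ with $\psi'(H')\ge(10Q(n'))^6$ as soon as $n'$ is known, and (S5) holds.

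\subsection{The cuts of the new graph}

\begin{lemma}\label{lem:cuts}
Let $\Lambda=(40q')^6$. If $h$, $n'$ and $\mu$ are large enough, then $G'$ satisfies \textup{(S4)} with $\psi'=\max(\Lambda,\psi/K)$.
\end{lemma}
\begin{proof}
Fix a component of $G$ and a value of $M$, and let $\Omega$ be the set of new bags made from that component with that $M$. It is infinite, because every cell contributes to it, and no edge leaves it. Split $\Omega$ into two sides with at least $m$ bags each. Let $g$ be the number of new gates that are cut, and $z$ the number of separated pairs of adjacent bags of equal phase. We may assume both are finite. The cut has $g+\mu z$ edges.

An old bag is \emph{quiet} if, within distance $1000R$ of it, the side of a bag of $\Omega$ depends only on its phase. The number of old bags that are not quiet is at most $z$ times a constant independent of $\mu$.

A \emph{packet} is a set of $N$ good bricks of one kind $a$, of diameter at most $\rho$. Each new bag contains $N$ disjoint packets of its background kind. Within distance $2\rho$ of a packet there is a herd of kind $a$, and hence there are $h$ bags of phase $a^M$. If the packet is within $2R$ of a quiet bag, all bags of this phase within $500R$ of it are on one side, which we call the side of the packet.

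\step{Crossings.}
Apply Lemma~\ref{lem:paths} to $mN$ packets from each side. Discard the paths that contain a bag which is not quiet. There are at most $C'z$ of these, with $C'$ independent of $\mu$. Cut each remaining path into stretches of $\lambda$ bags and a shorter remainder. Each stretch contains a packet, by the choice of $\lambda$. Together with the two terminal packets, these form a sequence that changes side. So two consecutive packets are on opposite sides, and their kinds $a,b$ differ by quietness. Take the subpath between a bag of the first and a bag of the second, and erase the loops in its sequence of phases. The remaining gates define a route from $a$ to $b$.

We call the route, its gates and the two packets a \emph{crossing}. It lies within $3\rho$ of the first bag of the subpath, which is its \emph{base}. A family of crossings is \emph{light} if each gate is in at most one of them and each brick is in at most $\Delta+1$ of them, where $\Delta$ bounds the degrees of $G$. The family $\mathcal C$ just obtained is light. All crossings considered below lie within $2R$ of a quiet bag.

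Consider the proxies for the route of a crossing. The crossing is \emph{blocked} if the proxy of one of its gates is in a bundle, or if the proxies of all bricks of one of its packets are in bundles. We claim that in a light family:
\begin{itemize}
\item[(a)] at most $K_1Ng$ crossings are blocked;
\item[(b)] at most $K_2N$ unblocked crossings lie in any ball of radius $10R$.
\end{itemize}

For (a), a bundle that helps to block a crossing has the same route and is within $500R$ of it. So its new gate in $\Omega$ is cut, and there are at most $g$ such bundles. Each contains the proxies of at most $KN$ gates and $KN^2$ bricks. A blocked crossing uses one of these gates or $N$ of these bricks, and (a) follows from lightness.

For (b), fewer than $QJ$ gates of the ball are outside the lots. Discard the crossings that use them. Suppose that $100JN$ of the remaining unblocked crossings have the same route. Their gates have at least $100N$ distinct proxies of each required kind, none in a bundle. Any one of these crossings also provides two parcels that are in no bundle. Together they form a further bundle, contrary to maximality. So we may take $K_2=QJ+100J^2$.

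\step{Counting.}
Choose a maximal set $Z$ of unblocked crossings of $\mathcal C$ whose bases are more than $4R$ apart. By (b), $\mathcal C$ has at most $K_2N|Z|$ unblocked crossings. Within $10\rho$ of each of these bases there are $h$ new bags on each side, with their packets. By the second part of Lemma~\ref{lem:paths}, the above construction gives a light family of at least $\sqrt hN/4B$ crossings within $2R$ of the base. For large $h$ this is at least $2K_2N$, so at least $K_2N$ of them are blocked. These families lie in disjoint balls, so their union is light, and (a) gives $K_2N|Z|\le K_1Ng$. Hence $|\mathcal C|\le2K_1Ng$, and
\[
\min\bigl(mN/2,\ \kappa(mN^2)/4B\bigr)\le2K_1Ng+C'z .
\]
For $\mu\ge C'$ and $K_3=8BK_1$ we get
\begin{equation}\label{eq:cut}
g+\mu z\ge\min\bigl(m,\ \psi(mN^2)\sqrt m\bigr)/K_3 .
\end{equation}

As $\kappa(m)\le\psi(1)m$, the right side is at least $\kappa(m)/(K_3\psi(1))$. Now take $h\ge(K_3\Lambda)^2$, then $\psi(N^2)\ge K_3\Lambda$, and $\mu\ge\Lambda\sqrt h$. For $m\ge h$, \eqref{eq:cut} gives $g+\mu z\ge\Lambda\sqrt m$. For $m<h$ this is clear if $z>0$. If $z=0$, each side contains the $h$ bags made from some herd, so we may replace $m$ by $h$.
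\end{proof}

\step{The nonamenable case.}
The construction also applies when the graph on $P$ is nonamenable instead of thick. In (S4) we then ask only that at least $\kappa(|U|)$ edges leave each finite set $U$, with $\kappa(m)=\max((40q)^6\sqrt m,cm)$ for some rational $c>0$. Take $R=10\rho$. Lemma~\ref{lem:paths} aside, Section~\ref{S:next} uses (S4) only for finite sets.

In Lemma~\ref{lem:cuts}, one side is now a finite set of exactly $m$ bags. Run the flow argument from its $mN$ packets, with all old bags farther than $10R$ from it as the sink. For large $N$ this gives at least $mN/2$ paths, and the last stretch of a quiet path has its packet on the other side. Claims (a) and (b) are unchanged. Each crossing of $Z$ has $h$ bags of the finite side within distance $R$ of its base, so $|Z|\le m/h$. For $h\ge4K_2$ we get $mN/4\le K_1Ng+C'z$, so $g+\mu z\ge m/K_3$. If $m<h$ then $z>0$. With the same choices as before, we may take $\kappa'(m)=\max(\Lambda\sqrt m,m/K_3)$.

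\subsection{The substitution system}

\begin{lemma}\label{lem:system}
If $n_0$ is large, there is a tame system starting at level $n_0$ with $\HH\cong P$.
\end{lemma}
\begin{proof}
Iterating the construction gives a recursive sequence of stages. We first use only their levels. The image of a new letter is its array of old letters. A letter is forbidden if no brick carries it, which is a recursively enumerable condition. The image of a non-forbidden letter contains no forbidden letter.

An \emph{address} is a sequence $(a_n,p_n)$ of non-forbidden letters and positions such that $a_n$ is the entry at $p_n$ of the image of $a_{n'}$. The addresses form a \pizu set. Each $x\in P$ has an address, given by the bricks that contain it. It determines $x$, because $a_{n'}$ records $n$ bits of each point. Every finite part of an address is realized inside a brick, so by compactness every address comes from a point. Thus $P$ is recursively homeomorphic to the set of addresses.

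A hierarchy has the address $(c_n(0),p_n)$. We show that this map is a bijection too. By construction, two new letters that match have the same $M$, and their images have equal adjoining columns or rows. So $c_{n'}(0)$ determines $c_n$ on its square and on the cells around it, in particular on $[-1,1]^2$. As this holds for all $n$, the address determines the hierarchy.

Conversely, each letter in the first or last column of an image is a bulk letter or a horizontal side, so its left and right colors agree. The analogous statement holds for rows. Hence the image of a tiling is a tiling. Also, the image of $a_{n'}$ extends to a tiling by non-forbidden letters, by repeating its outer rows and columns. Substituting down and using compactness, we get a hierarchy with any given address.

It remains to insert the levels $n<k<n'$. Let $S_2=2^{n+\dots+(k-1)}$, and let $S_3$ be the least power of $3$ above it. Cut the images with $M=N_j$ into squares of side $S=S_j$. Let $V_k$ be the set of these squares, all with one color and none forbidden, and let $\sigma$ be subdivision. This only changes the way in which a hierarchy is written. The sizes at level $k+1$ lie between $2^k/3$ and $3\cdot2^k$.

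Each image is part of a picture made of a rectangle filled periodically by one item, fewer than $q$ frames, and a constant background. At most $2n^7$ choices of letters and links are involved. The coordinates of the sides of the rectangle are multiples of $S$, except in bubbles, where they may be $2^s$, $2\cdot2^s$ or $3\cdot2^s$ modulo $S$. This makes at most $3k^2$ residues. A square of $V_k$ is determined by $j$, the letters and links, its position relative to the rectangle modulo $6$, and the relative coordinates of the four sides, truncated to $[-q-1,S+q+1]$. Since $S>q+1$,
\[
|V_k|\le2\cdot2n^7\cdot36\cdot(10k^2)^4\le k^{20}.
\]
The periods of the items divide $6$, so breaks occur only next to the sides of the rectangle and the frames. For $n\leq k<n'$, a letter of level $k+1$ has at most $4(q+8)\le k$ of them. Finally, the construction is uniform in $n_0$, so it has a program of length $O(\log n_0)$, which is at most $n_0$ for large $n_0$.
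\end{proof}

\section{\pizu sets as sets of tilings}\label{S:main}

\begin{theorem}\label{thm:main}
Let $P$ be a nonempty \pizu set carrying a recursive graph that is thick or nonamenable. Then there is an aperiodic tileset $\tau$ such that $P$ is recursively homeomorphic to $\til\tau$.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:system} with $n_0\ge k_0$, and then Theorem~\ref{thm:subst}.
\end{proof}

\begin{corollary}\label{cor:group}
Let $\Gamma$ be a finitely generated group with decidable word problem that is not virtually $\ZZ^d$ for any $d\le2$. Every nonempty \pizu set with a free recursive action of $\Gamma$ is recursively homeomorphic to $\til\tau$ for an aperiodic tileset $\tau$.
\end{corollary}
\begin{proof}
The orbits are Cayley graphs of $\Gamma$, which has one end or infinitely many. In the second case $\Gamma$ contains a free group of rank $2$ by Stallings' theorem \cite{Sta}, so the graph is nonamenable. In the first case, a set with finite boundary is finite or cofinite. Balls of radius $r$ have at least $cr^3$ elements \cite{Gro,DW,Bass}, so at least $c'|U|^{2/3}$ edges leave each finite set $U$ \cite{CSC}. The graph is thus thick.
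\end{proof}

For an arbitrary \pizu set we get the following variants of the theorem of Jeandel and Vanier. The first is close to the constructions of \cite{Zin,CGPV}, and we list it only as an illustration.

\begin{corollary}
Let $S$ be a nonempty \pizu set. There are aperiodic tilesets $\tau,\tau'$ and a closed set $O\subseteq\til{\tau'}$ with $O\cong\cantor$, such that $\til\tau\cong S\times\cantor$ and $\til{\tau'}\setminus O$ is recursively homeomorphic to $S\times\ZZ^2$.
\end{corollary}
\begin{proof}
Let $\ZZ_2$ denote the $2$-adic integers. The group $\ZZ^3$ acts freely by translation on $S\times\ZZ_2^3$. It also acts freely on $(S\times\ZZ^3)\sqcup\ZZ_2^3$, which is a \pizu set if we code $(x,z)$ by $(z,1^{\|z\|_1}0x)$ and $\zeta\in\ZZ_2^3$ by $(\zeta,1^\infty)$. Identify $\ZZ^3$ with $\ZZ^2$ by a recursive bijection.
\end{proof}

\begin{corollary}
Let $P$ be a nonempty \pizu set with no recursive point and with $P\cong P\times P$. Then $P\cong\til\tau$ for some $\tau$ if and only if $P$ has a recursive homeomorphism without periodic points.
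\end{corollary}
\begin{proof}
Such a tileset is aperiodic, so any nonzero translation will do. Conversely, $\ZZ^3$ acts freely on $P^3\cong P$.
\end{proof}

We finally show that the threshold in Theorem~\ref{thm:main} is sharp.

\begin{theorem}\label{thm:sharp}
If $P$ has no recursive point and $P\cong\til\tau$, then $P$ carries a recursive graph with cuts at least $\sqrt m/2$. There is a nonempty \pizu set with no recursive point that carries such a graph and is not recursively homeomorphic to any $\til\tau$.
\end{theorem}
\begin{proof}
In the first statement $\tau$ is aperiodic, so the orbits are copies of $\ZZ^2$. A subset of $\ZZ^2$ with finite boundary is finite or cofinite. A finite set $U$ meets at least $\sqrt{|U|}$ rows or at least $\sqrt{|U|}$ columns, and each gives a boundary edge. We turn to the second statement.

\step{The graphs.}
Enumerate as $i=1,2,\dots$ the triples $(k,\ell,f)$, where $4\le k\le\ell$ are powers of $2$ and $f$ is the identity or a constant map on $\{0,\dots,k-1\}$. The graph $\Omega_i$ has two \emph{sheets}, the plane $\ZZ^2$ and the torus $(\ZZ/k\ell\ZZ)^2$. For $j<k$, the $j$th \emph{neck} consists of the edges joining the point $(x,j\ell)$ of the plane to the same point of the torus, for $j\ell\le x<(j+1)\ell$.

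At least $\sqrt{|U|}/2$ edges leave each finite set $U$. This is clear if half of $U$ is in the plane. Otherwise let $u\ge|U|/2$ of its points be in the torus. If they meet at least $\sqrt u$ columns, follow each column to its neck edge and then a vertical ray of the plane. These paths are edge-disjoint and all leave $U$. If they meet fewer columns, they meet at least $\sqrt u$ rows and fill none of them.

Label each vertex with its sheet, its coordinates as an element of $\ZZ_2^2$ (taken in $[0,k\ell)^2$ on the torus), the index $i$, and the \emph{mark} $f(j)$ if it is on neck $j$. Indices and marks lie in the compact space $\NN\cup\{\infty\}$. The generators are the two unit translations and the involution along neck edges. Identify a vertex $v$ with the map sending each word $g$ to the label of $gv$, and let $P_0$ be the closure of the set of all vertices.

Different necks are at least $\ell$ apart, and $\ell\to\infty$ with $i$. So the other points of $P_0$ are rooted copies of the following:
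\begin{itemize}
\item a plane without necks, of the first sheet and of index $i\le\infty$, with arbitrary $2$-adic coordinates; these points form a set $A_i$;
\item the same for the second sheet, with index $\infty$; these form a set $A'$;
\item two planes of index $\infty$, joined along a line or half-line with a constant mark; the line has ordinate $0$, and the half-line ends between the abscissas $-1$ and $0$.
\end{itemize}
From this list, $P_0$ is a \pizu set whose isolated points are the vertices, and these have computable isolating neighborhoods. We can decide whether $gx=x$. If $\ell$ exceeds the length of $g$, or the walk avoids the torus, it suffices to follow the walk. Otherwise the labels identify the vertex. In each component a set with finite boundary is finite or cofinite, so the graph has cuts at least $\sqrt m/2$.

\step{Making the graphs invariant.}
Let $L_i$ be a Cantor set and the ordinal space $\omega^i+1$, glued at the top point of the latter. It is a \pizu set with dense recursive points, uniformly in $i$. Replace each vertex of $\Omega_i$ by a copy of $L_i$. Explicitly, list all vertices as $v_1,v_2,\dots$, and let $P_1$ consist of the pairs $(x,1^\infty)$ with $x\in P_0$ not isolated, and the pairs $(v_j,1^j0y)$ with $v_j\in\Omega_i$ and $y\in L_i$. The generators extend recursively, leaving $y$ unchanged. We view $P_0$ as a subset of $P_1$ through the gluing points.

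Give isolated points Cantor--Bendixson rank $0$. Then $\Omega_i\cup A_i$ is the set of points of the perfect kernel of $P_1$ that are limits of points of rank $i-1$ but not of points of rank $i$. Its isolated points form $\Omega_i$. So every homeomorphism of $P_1$ preserves each $\Omega_i$ and each $A_i$, hence also $P_0$ and $A_\infty$. It preserves the closure $F_j$ of the union of the $\Omega_i$ with constant mark $j$, and therefore $A'=(F_0\cap F_1)\setminus A_\infty$.

\step{No free action.}
Suppose that $\ZZ^2$ acts freely on $P_1$ by homeomorphisms $T^v$. Let $U\subseteq P_0$ be the second sheet, and let $E$ be the set of $x\in U$ with $T^vx\notin U$ for some unit vector $v$. It is compact and disjoint from $A'$. So all its points are within some distance $r$ of a neck. Call such points \emph{near} that neck.

Fix $k>(2r+1)^4$ and let $f$ be the identity. We claim that for large $\ell$, no $T^v$ with $\|v\|_\infty\le3$ sends a point near neck $j$ to a point near a neck $j'\ne j$. Otherwise, fix $j,j',v$ along a subsequence and let $x$ be a limit of such points. Then $x\in F_j$, since the same vertices of the graphs with constant mark $j$ have the same limit. But $T^vx$ is near a neck marked $j'$, so it is not in $F_j$.

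Identify the $T$-orbits with $\ZZ^2$, and split the torus of $\Omega_i$ into its connected components $C$ for this action. The exterior boundary of a finite connected subset of $\ZZ^2$ is connected by steps of sup norm $1$ \cite{Timar}. So the points of $C$ adjacent to it are connected by steps of sup norm at most $3$. They belong to $E$, so they are all near the same neck. They also meet each row and column that $C$ meets, so there are at least $\sqrt{|C|}$ of them. At most $(2r+1)^2\ell$ points of the torus are near a given neck. Therefore $k^2\ell^2\le k(2r+1)^4\ell^2$, a contradiction.

\step{Conclusion.}
Jockusch and Soare \cite{JS} constructed a nonempty \pizu set $S$ with no recursive point whose members are pairwise Turing incomparable. Let $P=P_1\times S$, with the graph acting on the first coordinate. If $P\cong\til\tau$, then $\tau$ is aperiodic, and $\ZZ^2$ acts freely and recursively on $P$. For recursive $x\in P_1$, the image of $(x,y)$ under a translation is recursive in $y$, so its second coordinate is $y$. By density this holds for all $x$. Thus $\ZZ^2$ acts freely on $P_1\times\{y\}$, which is impossible.
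\end{proof}

The same proof shows that Corollary~\ref{cor:group} fails for $\ZZ$. Take $\Omega_i=\ZZ$, labelled with $2$-adic coordinates and the index, and let a marked interval $[0,2^i)$ play the part of the torus. The set $A'$ of fully marked lines is invariant, since $A'\cup A_\infty$ is the perfect kernel of the set of points of index $\infty$. So $E$ stays within bounded distance of the two ends of the interval. A free action of $\ZZ^2$ would then give arbitrarily large finite sets with bounded boundary.

The case of $\ZZ^2$ remains open. If Corollary~\ref{cor:group} holds for it, then a \pizu set without recursive points is recursively homeomorphic to a set of tilings exactly when it has a free recursive action of $\ZZ^2$.

\end{document}
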